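\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\hg}{\mathfrak{h}}\newcommand{\kg}{\mathfrak{k}}\newcommand{\qg}{\mathfrak{q}}
\newcommand{\pg}{\mathfrak{p}}\newcommand{\mg}{\mathfrak{m}}\newcommand{\lgo}{\mathfrak{l}}
\newcommand{\ggo}{\mathfrak{g}}\newcommand{\RR}{\mathbb{R}}\newcommand{\eps}{\varepsilon}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\SU}{\mathrm{SU}}\newcommand{\Spe}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Sc}{Sc}\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\B}{B}\DeclareMathOperator{\End}{End}
\newcommand{\mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
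\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Einstein metrics on $H\times H/\Delta K$]{Existence, non-existence and classification of Einstein metrics on $H\times H/\Delta K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a compact simple Lie group and $M=H\times H/\Delta K$. We prove that $M$ need not admit an invariant Einstein metric, by exhibiting infinitely many simply connected examples. On the other hand, $M$ admits one whenever $H/K$ does, the converse is false, and there is a second, de Rham irreducible one whenever $\kg$ is a maximal subalgebra. We also classify the invariant Einstein metrics on $M$ for every non-symmetric isotropy irreducible $H/K$ with $K$ simple. With two exceptions, there are exactly four.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be a compact, simply connected, simple Lie group and $K\subsetneq H$ a closed connected subgroup. We set $d:=\dim K>0$ and $n:=\dim H/K$, and in examples we name groups up to covering. The simply connected space
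$$
M^{2n+d}=G/\Delta K,\qquad G:=H\times H,\qquad \Delta K:=\{(h,h):h\in K\},
$$
is a basic test case for the Einstein equation on homogeneous spaces of non-simple groups. Its isotropy representation contains that of $H/K$ twice, so invariant metrics need not be diagonal.

Let $Q:=-\B_\hg$, where $\B$ denotes the Killing form, and let $\hg=\kg\oplus\qg$ be $Q$-orthogonal. The tangent space of $M$ is
$$
\pg=(\qg\oplus\qg)\oplus\pg_3,\qquad \pg_3:=\{(Z,-Z):Z\in\kg\}.
$$
As in \cite{LW1}, $(x_1,x_2,x_3,x_4)$ denotes the $G$-invariant metric for which $(X,Y)+(Z,-Z)$, with $X,Y\in\qg$, has square norm
$$
x_1Q(X,X)+x_2Q(Y,Y)+2x_4Q(X,Y)+2x_3Q(Z,Z).
$$
It is \emph{diagonal} if $x_4=0$. Lauret and Will \cite[Theorem 1.2]{LW1} proved that a diagonal Einstein metric exists exactly when
\begin{enumerate}[(a)]
\item the Casimir operator of $\kg$ on $\qg$ with respect to $Q$ is a scalar $\kappa$;
\item $\B_\kg=a\B_\hg|_\kg$ for some $a\in\RR$;
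\item $(2\kappa+1)^2\geq 8a(1-a+\kappa)$.
\end{enumerate}
If $a>0$ and (c) is strict, there are exactly two up to scaling. They also found a non-diagonal Einstein metric, called $g_5$, for each irreducible symmetric space $H/K$, and classified all invariant Einstein metrics when $H/K$ is symmetric and $K$ is simple \cite[Theorem 1.3]{LW1}.

The stability of these non-diagonal metrics was determined by Guti\'errez \cite{G}. Einstein metrics with different scalings on the ideals of $\kg$ were found by Lauret and Will \cite{LW3} and by Siffert \cite{S}. Non-existence is known on some spaces $G_1\times G_2/K$ with $G_1\not\simeq G_2$ (see \cite{LW2,LW3}). It is natural to ask whether $M$ carries an invariant Einstein metric for \emph{every} $K$. Our first result says that it does not.

\begin{theorem}\label{thm1}
Let $H=\SU(p+1)$ and $K=\SO(p)\cdot\U(1)\subset\U(p)\subset H$. For all sufficiently large $p$, the space $M=G/\Delta K$ admits no $G$-invariant Einstein metric (see \S\ref{non-sec}).
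\end{theorem}

Secondly, we remove conditions (b) and (c) from the existence result, and replace (a) by a much weaker one. Let $\sigma$ be the diffeomorphism of $M$ which interchanges the two copies of $H$.

\begin{theorem}\label{thm2}
\hspace{1cm}
\begin{enumerate}[{\rm (i)}]
\item If $H/K$ admits an $H$-invariant Einstein metric (e.g., if {\rm (a)} holds), then $M$ admits a $G$-invariant Einstein metric, isometric to a Riemannian product $H\times H/K$. The metric $g_5$ is such a product (see Proposition \ref{prod}).
\item If $\kg$ is a maximal subalgebra of $\hg$, or if {\rm (a)} and {\rm (b)} hold, then $M$ admits an Einstein metric invariant under $G$ and $\sigma$. For $\kg$ maximal it is de Rham irreducible, and $M$ has at least two non-homothetic invariant Einstein metrics (see Propositions \ref{max} and \ref{quartic}).
\item The converse of {\rm (i)} fails for infinitely many spaces $H/K$ (see Proposition \ref{conv}).
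\end{enumerate}
\end{theorem}

Finally, we remove the symmetry hypothesis from the classification. For $\ell:=2r+6\kappa-1$, consider the quartic polynomial
\begin{equation}\label{f}
f(r):=8\kappa^2(1-a+\kappa)(1+r)^2-2\kappa\ell\big((1+2\kappa)(1+r)-(1-2\kappa)r^2\big)+\ell^2\big(a-(2-a)r^2\big).
\end{equation}

\begin{theorem}\label{thm3}
Let $H/K$ be a non-symmetric isotropy irreducible space with $K$ simple. Up to scaling and automorphisms of $G$ preserving $\Delta K$, the $G$-invariant Einstein metrics on $M$ are the following (see \S\ref{class-sec}).
\begin{enumerate}[{\rm (i)}]
\item The product metric $(1,2+2\kappa,2,-1)$.
\item The two diagonal metrics of \cite{LW1}, unless $H/K$ is $G_2/\SU(3)$ or $\SO(7)/G_2$.
\item The metrics $g_r:=\big(1,1,\tfrac{4\kappa(1+r)}{\ell},-r\big)$, where $r$ is a root of $f$ in $(\tfrac12-3\kappa,1)$. There are three such roots for $\SO(7)/G_2$ and exactly one for every other space.
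\item The metric $(1,\tfrac{13}{10},2,\tfrac12)$, only for $\SO(7)/G_2$.
\end{enumerate}
Thus there are two metrics for $G_2/\SU(3)$, five for $\SO(7)/G_2$ and four in all other cases.
\end{theorem}

Together with \cite[Theorem 1.3]{LW1}, this covers every isotropy irreducible $H/K$ with $K$ simple. Two questions remain open. Our proof of Theorem \ref{thm1} gives no explicit lower bound for $p$, and we do not classify the Einstein metrics when $K$ is not simple.

In \S\ref{preli} we give a scalar curvature formula for non-diagonal metrics. General existence results are proved in \S\ref{ex-sec}, non-existence in \S\ref{non-sec}, and the classification in \S\ref{class-sec}.

\section{Preliminaries}\label{preli}

\subsection{Scalar curvature}
The formulas are simplest in terms of the inverse of the metric. For a positive definite matrix $A=\mat{u&w\\w&v}$ we write
$$
s:=u+v,\quad D:=uv-w^2,\quad \tau:=w^2/D,\quad N:=u^2+v^2-2w^2,\quad \delta:=u+v-2w,
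$$
and we use primes for a second matrix $A'$. Note that
$$
N=(u-v)^2+2D=s^2-2D-4w^2.
$$
Let $E:=\mat{1&-1\\-1&1}$ and let $\circ$ be the entrywise product of matrices.

Fix a $Q$-orthogonal $\Ad(K)$-invariant decomposition $\hg=\bigoplus\mg_i$ refining $\kg\oplus\qg$. Its structural constants are $[ijl]:=\sum Q([X,Y],Z)^2$, where $X,Y,Z$ run over orthonormal bases of $\mg_i,\mg_j,\mg_l$. For $\mg_i\subset\qg$, choose a positive definite $A_i$ and set $P_i:=A_i^{-1}$. For $\mg_i\subset\kg$, choose $t_i>0$ and set $P_i:=t_iE$, $A_i:=E/(4t_i)$. The form $\sum Q|_{\mg_i}\otimes P_i$ on $\ggo=\hg\otimes\RR^2$ has kernel $\Delta\kg$, so it defines a $G$-invariant metric $g$ on $M$. This metric is $\sigma$-invariant if and only if $u_i=v_i$ for all $i$. For the decomposition $\qg\oplus\kg$ itself, $A^{-1}=\mat{x_1&x_4\\x_4&x_2}$ and $2t=x_3$.

\begin{lemma}\label{scal}
$\displaystyle 4\Sc(g)=2\sum_i\dim\mg_i\,\tr A_i-\sum_{i,j,l}[ijl]\tr\big(P_l(A_i\circ A_j)\big)$.
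\end{lemma}

\begin{proof}
By \cite[7.39]{Be}, $4\Sc(g)=-2\sum\B_\ggo(X_\alpha,X_\alpha)-\sum|[X_\alpha,X_\beta]_\pg|_g^2$ for a $g$-orthonormal basis of $\pg$. Take a basis of vectors $e\otimes\xi$, where $e$ runs over an orthonormal basis of $\mg_i$ and $\sum\xi\xi^t=A_i$. The formula follows from $[e\otimes\xi,e'\otimes\xi']=[e,e']\otimes(\xi\circ\xi')$ and $\sum(\xi\circ\xi')(\xi\circ\xi')^t=A_i\circ A_j$.
\end{proof}

The traces are evaluated with
$$
\tr\big(A^{-1}(A'\circ A)\big)=s'+\tau\delta',\qquad \tr\big(E(A\circ A)\big)=N,\qquad \tr\big(E(E\circ E)\big)=0.
$$
In particular, for $\mg_i\subset\qg$ and $\mg_l\subset\kg$, the three permutations of $[iil]$ together contribute $-[iil]\big(t_lN_i+(1+2\tau_i)/t_l\big)$ to $4\Sc(g)$.

An invariant Einstein metric on $M$ satisfies $\Rc(g)=\frac{\Lambda}{4}g$ with $\Lambda>0$. Since $d\Sc_g=-\langle\Rc(g),\cdot\rangle_g$ on invariant metrics, it is a critical point of
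$$
F:=4\Sc+\Lambda\log\det,\qquad \log\det g=-\sum_{\mg_i\subset\qg}\dim\mg_i\log D_i+\sum_{\mg_l\subset\kg}\dim\mg_l\log t_l+\text{const}.
$$
Conversely, a critical point of $F$ on one of these families of metrics is Einstein, provided that the Ricci tensor is tangent to the family.

\subsection{Isotropy irreducible spaces}\label{ii-sec}
Under (a) and (b) one has $\kappa n=(1-a)d$ and $0<\kappa\leq\frac12$, with $\kappa=\frac12$ exactly for symmetric spaces. Let $H/K$ be non-symmetric and isotropy irreducible, with $K$ simple. We use two facts, read off from Wolf's classification \cite{W}. The constants are tabulated in \cite[Appendix A]{LW1}.

\begin{enumerate}[(W1)]
\item One has $0<a<\kappa\leq\frac13$, except for $\Spe(2)/\SU(2)$, $G_2/\SU(3)$ and $\SO(7)/G_2$. For these, $(a,\kappa)$ equals $(\frac1{15},\frac25)$, $(\frac34,\frac13)$ and $(\frac45,\frac25)$, respectively.
\item One has $\End_K(\qg)=\RR$, except for $G_2/\SU(3)$, $E_8/\SU(9)$, $E_6/\SU(3)$ and $\SO(m^2-1)/\SU(m)$, $m\geq3$, where $\End_K(\qg)=\mathbb{C}$. For these, $\kappa$ equals $\frac13$, $\frac13$, $\frac19$ and $\frac{2}{m^2-3}$, so either $\kappa=\frac13$ or $\kappa\leq\frac2{13}$.
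\end{enumerate}

\begin{remark}
One row of the tables in \cite{LW1} needs a correction here. The subgroup $\Spe(m)\subset\SO((m-1)(2m+1))$ has Dynkin index $m-1$, and the dual Coxeter numbers are $m+1$ and $(m+1)(2m-3)$. Hence $a=\frac1{(m-1)(2m-3)}$ and $\kappa=\frac{2m}{m+1}a$, and this family is not an exception to (W1).
\end{remark}

\section{Product metrics and irreducible metrics}\label{ex-sec}

The diffeomorphism $M\simeq H\times H/K$ is well known (see e.g.\ \cite[\S2.2]{LW3}). We observe that product metrics are $G$-invariant under it.

\begin{proposition}\label{prod}
For each $H$-invariant metric $\bar g$ on $H/K$, the Riemannian product $(H,Q)\times(H/K,\bar g)$ is isometric to a $G$-invariant metric on $M$. It is Einstein if and only if $\Rc(\bar g)=\frac14\bar g$.
\end{proposition}

\begin{proof}
The map $(h_1,h_2)\Delta K\mapsto(h_1h_2^{-1},h_2K)$ is an equivariant diffeomorphism for the action $(b_1,b_2)\cdot(h,xK)=(b_1hb_2^{-1},b_2xK)$. This action preserves the product metric, and $\Rc(Q)=\frac14Q$.
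\end{proof}

The differential of this map is $(X,Y)\mapsto(X-Y,Y+\kg)$. So for $\bar g=\sum w_i^{-1}Q|_{\mg_i}$, the product metric is given by
\begin{equation}\label{prodA}
A_i=\mat{1+w_i&w_i\\w_i&w_i},\qquad t_l=1.
\end{equation}
Under (a), $\bar g=(1+2\kappa)Q$ has $\Rc(\bar g)=\frac14\bar g$, which gives the Einstein metric $(1,2+2\kappa,2,-1)$. For a symmetric space with involution $\theta$, the automorphism $(\mathrm{id},\theta)$ takes it to $2g_5=(1,3,2,1)$. This proves Theorem \ref{thm2}(i).

The next argument follows the scheme of the Graph Theorem of B\"ohm, Wang and Ziller \cite{BWZ}, whose relevance to $M$ was pointed out in \cite[\S5]{LW1}. Running it on the fixed points of $\sigma$ keeps it away from the product metrics.

\begin{proposition}\label{max}
If $\kg$ is maximal in $\hg$, then $M$ admits an Einstein metric invariant under $G$ and $\sigma$. Every metric invariant under $G$ and $\sigma$ is de Rham irreducible.
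\end{proposition}

\begin{proof}
Let $\Delta\kg\subsetneq\lgo\subsetneq\ggo$ be a subalgebra. Each projection of $\lgo$ is $\kg$ or $\hg$, and $\hg$ is simple. So one of the following holds:
\begin{enumerate}[(1)]
\item $\lgo\subset\kg\oplus\kg$;
\item $\lgo$ is $\hg\oplus\kg$ or $\kg\oplus\hg$;
\item $\lgo$ is the graph of an automorphism of $\hg$ fixing $\kg$ pointwise.
\end{enumerate}

\emph{Irreducibility.} As $M$ is compact and simply connected, a proper nonzero parallel distribution is $G$-invariant. It therefore comes from such a subalgebra $\lgo$. Its orthogonal complement gives another one, $\lgo'$, with $\lgo+\lgo'=\ggo$ and $\lgo\cap\lgo'=\Delta\kg$. If $\lgo$ were of type (1), then $\lgo'$ would be of type (3) and $\dim(\lgo+\lgo')\leq n+2d<\dim\ggo$. The two cannot both be of type (3) either, again by dimension. Thus one of them is of type (2). By $\sigma$-invariance, both subalgebras of type (2) give parallel distributions. Hence so does their intersection $\kg\oplus\kg$, which we have just excluded.

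\emph{Existence.} If $\kg$ is abelian, then $H/K=\SU(2)/S^1$ and we take the diagonal Einstein metric of \cite{LW1}, which has $x_1=x_2$. Assume that $\kg$ is not abelian. Let $\mathcal N$ be the manifold of unit volume metrics invariant under $G$ and $\sigma$. It is complete for the $L^2$-metric, and the gradient of $\Sc$ is tangent to it. View metrics as operators on $\pg$ by means of $-\B_\ggo$. Let $\pi$ be the orthogonal projection onto $\qg\oplus\qg$, and set $\psi(g):=\tr(\pi g^{-1})/\tr(g^{-1})$.

We claim that $\{\Sc\geq0,\ \psi=\frac12\}\subset\mathcal N$ is compact. If not, take a divergent sequence in it, with eigenvalues $y_1\leq\dots\leq y_q$ and convergent orthonormal eigenbases $\{e_i\}$. After passing to a subsequence, there is $m<q$ such that $y_i/y_1$ is bounded for $i\leq m$ and tends to $\infty$ for $i>m$. With $c_{ijl}:=\B_\ggo([e_i,e_j],e_l)$ we have
$$
0\leq4\Sc=2\sum \frac1{y_i}-\sum c_{ijl}^2\frac{y_l}{y_iy_j},
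$$
so $c_{ijl}\to0$ for $i,j\leq m<l$. The limit of $\Delta\kg+\operatorname{span}\{e_1,\dots,e_m\}$ is therefore a $\sigma$-invariant subalgebra, necessarily of type (1) or (3). Then $\psi\to0$ or $\psi\to1$, respectively. This contradiction proves the claim.

For $\lgo=\kg\oplus\kg$ and for $\lgo=\Delta\hg$, multiply $-\B_\ggo$ by $\eta\in(0,1]$ on $\lgo\cap\pg$ and normalize the volume. These are canonical variations whose fibers have positive scalar curvature. By \cite[9.70]{Be}, $\Sc>0$ along both curves and $\Sc\to\infty$ as $\eta\to0$. Moreover, $\psi\to0$ along the first curve and $\psi\to1$ along the second. Every path in $\mathcal N$ joining their far ends crosses $\{\psi=\frac12\}$, where $\Sc$ is bounded above. The mountain pass lemma thus gives a Palais--Smale sequence in $\mathcal N$ at a positive level. By \cite[Theorem A]{BWZ}, the scalar curvature on unit volume invariant metrics satisfies the Palais--Smale condition on $\{\Sc\geq c\}$ for each $c>0$. So a subsequence converges to an Einstein metric in $\mathcal N$.
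\end{proof}

When $\kg$ is maximal, $H/K$ admits an invariant Einstein metric by \cite[Theorem 2.2]{WZ}. Hence $M$ has both a reducible and an irreducible one.

\section{Non-existence}\label{non-sec}

In this section we prove Theorem \ref{thm1}. The space $H/K$ belongs to the class of spaces with two isotropy summands studied in \cite{WZ,DK}, and it has no invariant Einstein metric for $p\geq5$. We show that, for large $p$, any Einstein metric on $M$ would have to be a product.

\subsection{The Einstein equations}
Let $p\geq5$ and set $\eps:=\frac1{p+1}$, $c:=1-\eps$. We have $\hg=\kg_0\oplus\kg_1\oplus\qg_1\oplus\qg_2$, where $\kg_0=\mathfrak u(1)$, $\kg_1=\mathfrak{so}(p)$, $\mathfrak{su}(p)=\kg_1\oplus\qg_1$ and $\qg_2=\mathbb C^p$. Set
$$
d_1:=\dim\kg_1=\tfrac{p(p-1)}2,\qquad n_1:=\dim\qg_1=\tfrac{(p+2)(p-1)}2.
$$
The four summands are irreducible and pairwise inequivalent. The first three are of real type and $\qg_2$ is of complex type. So an invariant metric is given by numbers $t_0,t>0$ on $\kg_0,\kg_1$, a real matrix $A$ on $\qg_1$ and a Hermitian matrix $A'$ on $\qg_2$. The elements $(e,z)\in G$, with $z$ central in $K$, centralize $\Delta K$ and rotate the off-diagonal entry of $A'$. Using them and $\sigma$, we may assume that $A'$ is real, $w'\geq0$ and $u\geq v$.

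Since $\B_{\mathfrak{su}(p)}=c\B_\hg$ on $\mathfrak{su}(p)$, and the pairs $(\hg,\mathfrak u(p))$ and $(\mathfrak{su}(p),\kg_1)$ are symmetric, the nonzero structural constants involving $\qg$ are
$$
[\qg_1\qg_1\kg_1]=\tfrac{cn_1}2,\qquad[\qg_2\qg_2\qg_1]=\eps n_1,\qquad[\qg_2\qg_2\kg_1]=\eps d_1,\qquad[\qg_2\qg_2\kg_0]=1.
$$
We normalize $\Lambda=1$ and set $C:=A'\circ A'$ and $R(A):=\tr(A^{-1}C)+2\tau'\tr(EA)$. As $cn_1=(1+\eps)d_1$, Lemma \ref{scal} gives, up to a constant,
\begin{align*}
F={}&n_1\Big(c\big(2s-\tfrac t2N-\tfrac\tau t\big)-\eps R-\log D\Big)+d_1\Big(\tfrac{1-3\eps}{2t}-\eps\big(tN'+\tfrac{2\tau'}t\big)+\log t\Big)\\
&+2p(2s'-\log D')-t_0N'-\tfrac{2\tau'}{t_0}+\log t_0.
\end{align*}
The part of $F/(2p)$ which depends on $A'$ is
\begin{equation}\label{Psi}
\Psi_{S,\alpha}(A'):=2s'-\tfrac12\tr(SC)-\alpha\tau'-\log D',
\end{equation}
where
$$
S:=\omega_1A^{-1}+(\omega_2t+\omega_0t_0)E,\qquad \alpha:=\omega_1\delta+\frac{\omega_2}t+\frac{\omega_0}{t_0}.
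$$
The weights $\omega_1=\frac{(1+\eps)(1-2\eps)}{2c}$, $\omega_2=\frac{1-2\eps}2$ and $\omega_0=\frac\eps c$ add up to $1$.

The vector fields $X_1:=u\partial_u+\frac w2\partial_w$ and $X_2:=v\partial_v+\frac w2\partial_w$ annihilate $\tau$. Differentiating $F$ along $X_1,X_2,\partial_w,t\partial_t$ and their analogues for $A'$ and $t_0$, we obtain
\begin{gather}
c\big(2u-t(u^2-w^2)\big)-1=\eps X_1R,\qquad c\big(2v-t(v^2-w^2)\big)-1=\eps X_2R,\label{e1}\\
\tfrac{2w}D\big(1+ctD-c\tfrac{1+\tau}t\big)=\eps\,\partial_wR,\label{e2}\\
(1+\eps)\big(tN-\tfrac{2\tau}t\big)+\tfrac{1-3\eps}t-2=-2\eps\big(tN'-\tfrac{2\tau'}t\big),\label{e3}\\
2u'-S_{11}u'^2-S_{12}w'^2=1,\qquad 2v'-S_{22}v'^2-S_{12}w'^2=1,\label{e4}\\
w'\big(1-S_{12}D'-\alpha(1+\tau')\big)=0,\label{e5}\\
t_0N'-2\tau'/t_0=1.\label{e6}
\end{gather}
Suppose that this system has a solution for each $p$ in a sequence tending to infinity. We pass to subsequences freely. All implied constants are independent of $p$.

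\subsection{A priori estimates}

\begin{lemma}\label{cpt}
The matrices $A,A'$ stay in a compact set of positive definite matrices, and $t,t_0$ stay in a compact subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
Adding the equations \eqref{e4} gives $\tr(SC)=2s'-2$, so $s'>1$. As $S$ is positive definite, $\tr(SC)\geq2|S_{12}|D'$. Hence $\alpha\tau'\leq s'$ by \eqref{e5}. Since $\omega_1,\omega_2\to\frac12$, it follows that $R$, $tN'$ and $\tau'/t$ are $O(s')$. Moreover, $\tr(A^{-1}C)\geq\tr(C)/s\geq s'^2/(2s)$. Thus $s'=O(s)$, and in particular $s$ is bounded away from $0$.

Because $C$ and $E$ are positive semidefinite, $|dR_A(\dot A)|\leq\|A^{-1/2}\dot AA^{-1/2}\|\,R$ for every symmetric $\dot A$. For $X_1+X_2$, $X_1-X_2$ and $\partial_w$, this operator norm equals $1$, $\sqrt{1+\tau}$ and $(\sqrt{uv}-|w|)^{-1}\leq2\sqrt{uv}/D$, respectively. So \eqref{e1}--\eqref{e3} yield
\begin{gather}
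c(2s-tN)=2+O(\eps s),\qquad (u-v)(2-ts)=O\big(\eps s\sqrt{1+\tau}\big),\label{a1}\\
\sqrt{\tfrac\tau{1+\tau}}\,\Big(1+ctD-c\tfrac{1+\tau}t\Big)=O(\eps s),\label{a2}\\
(1+\eps)tN-\tfrac{2(1+\eps)\tau-(1-3\eps)}t=2+O(\eps s).\label{a3}
\end{gather}

Suppose that $s\to\infty$. Then $tN=(2+o(1))s$ by \eqref{a1}. Next, \eqref{a3} gives $\tau\geq\frac12-o(1)$ and $\tau/t\geq(1-o(1))s$, and \eqref{a2} gives $tD\geq(1-o(1))s$. Thus $w^2=(\tau/t)(tD)\geq(1-o(1))s^2$, which contradicts $w^2\leq s^2/4$. Therefore $s$, $s'$, $tN$ and $tD\leq tN/2$ are bounded.

If $t\to0$, then $\tau\to\frac12$ by \eqref{a3}, contradicting \eqref{a2}. So $1/t$ is bounded, and so is $\tau/t$ by \eqref{a3}.

Suppose that $t\to\infty$. Then $t(u-v)^2\to0$ by \eqref{a1}. Since $N=(u-v)^2+2D$, we obtain from \eqref{a3} that $tD-\tau/t\to1$, and \eqref{a2} forces $\tau\to0$. But $D\to0$, so $s^2=(u-v)^2+4(1+\tau)D\to0$, a contradiction. Hence $t$ and $\tau$ are bounded.

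Now \eqref{e1} and $w^2\leq uv$ give $u(2+tv)\geq1-o(1)$, and likewise with $u,v$ interchanged. Thus $D=uv/(1+\tau)$ is bounded away from $0$. This settles $A$ and $t$.

Since $\alpha\geq\omega_2/t$ and $\alpha\tau'\leq s'$, the number $\tau'$ is bounded. From $s'^2\geq N'\geq s'^2/(2+2\tau')$ and \eqref{e6}, we see that $t_0$ stays in a compact subset of $(0,\infty)$. Hence $S$ is bounded. Finally, \eqref{e4} gives $u'(2+|S_{12}|v')\geq1$, and likewise with $u',v'$ interchanged. So $D'$ is bounded away from $0$.
\end{proof}

\subsection{The limit system}
By Lemma \ref{cpt}, we may assume that the solutions converge to a solution of \eqref{e1}--\eqref{e6} with $\eps=0$.

\begin{lemma}\label{lim}
The limit is $A=\frac12\mat{3&1\\1&1}$, $A'=\mat{2&1\\1&1}$, $t=t_0=1$.
\end{lemma}

\begin{proof}
For $\eps=0$, equations \eqref{e1}--\eqref{e3} involve only $A$ and $t$, and \eqref{e3} reads $tN+(1-2\tau)/t=2$.

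Let $u\neq v$. Then \eqref{e1} gives $ts=2$ and $tN=2s-2$, whence $tD(1+2\tau)=1$. If $w=0$, then \eqref{e3} gives $s=\frac85$ and $D=\frac45$, contradicting $s^2\geq4D$. If $w\neq0$, then \eqref{e2} gives $1+2\tau=2t$, and \eqref{e3} gives $s=2$. So $t=1$ and $\tau=D=\frac12$.

Let $u=v$, so that $tD=2u-1$ and $N=2D$. If $w=0$, then \eqref{e3} becomes $(3u-2)^2=0$, so $u=\frac23$ and $t=\frac34$. If $w\neq0$, then \eqref{e2} gives $2u=u^2/(tD)$, so $u=\frac23$ and $(1+\tau)/t=\frac43$. Then \eqref{e3} gives $t=\frac34$ and $\tau=0$, which is absurd.

Since $S=\frac12(A^{-1}+tE)$ and $\alpha=\frac12(\delta+1/t)$, three cases remain:
$$
\begin{array}{c|cccc}
&A&t&S&\alpha\\\hline
\rule{0pt}{13pt}\mathrm{I}&\frac23I&\frac34&\frac18\mat{9&-3\\-3&9}&\frac43\\[4pt]
\mathrm{II}&\frac12\mat{3&-1\\-1&1}&1&\mat{1&0\\0&2}&2\\[4pt]
\mathrm{III}&\frac12\mat{3&1\\1&1}&1&\mat{1&-1\\-1&2}&1
\end{array}
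$$
In each of them $S_{22}>1$, so $w'\neq0$ by \eqref{e4}. Thus $\alpha(1+\tau')=1-S_{12}D'$, with $\tau'>0$. This is impossible in case II.

In case I it gives $D'>\frac89$. On the other hand, the sum of the equations \eqref{e4} can be written as
$$
6D'=16s'-16-3s'^2-6(u'-v')^2\leq\tfrac{16}3,
$$
a contradiction.

In case III we get $\tau'=D'$, that is, $w'=D'$. Equations \eqref{e4} become $(u'-1)^2=w'^2=v'^2+(v'-1)^2$. If $u'=1-w'$, then $v'=w'(1+w')/(1-w')>w'$, which is impossible. So $u'=1+w'$ and $v'=w'=1$. Finally, \eqref{e6} gives $t_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Consider the following six equations: the first one in \eqref{e1}, \eqref{e2}, \eqref{e3}, the first one in \eqref{e4}, \eqref{e5} and \eqref{e6}. We regard them as equations for $(u,v,t,u',v',t_0)$, depending smoothly on the parameters $(\eps,w,w')$.

For all values of the parameters they are solved by the product metric \eqref{prodA}, that is, by
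\begin{equation}\label{sol}
u=1+w,\quad v=w,\quad u'=1+w',\quad v'=w',\quad t=t_0=1.
\end{equation}
Indeed, at such a point $D=\tau=w$, $D'=\tau'=w'$ and $N-2\tau=N'-2\tau'=1$. Also $S_{11}=-S_{12}=\alpha=1$, $X_1R=-1$ and $\partial_wR=2$.

At $\eps=0$ and at the point of Lemma \ref{lim}, the Jacobian of the six equations is block triangular. Up to nonzero factors in the rows, its diagonal blocks with respect to $(u,v,t)$, $(u',v')$ and $t_0$ are
$$
\begin{bmatrix}-1&0&-2\\1&3&2\\4&4&2\end{bmatrix},\qquad\begin{bmatrix}-2&0\\2&4\end{bmatrix},\qquad[5],
$$
with determinants $18$, $-8$ and $5$. By the uniqueness in the implicit function theorem, our solutions satisfy \eqref{sol} for $p$ large.

The two remaining equations in \eqref{e1} and \eqref{e4} now read
$$
2cw+\eps w'^2/w=1,\qquad 2w'-\omega_1w'^2/w=1.
$$
Hence $x:=w'/w$ is a real root of $(\eps+\omega_1)x^2-2x+2c$. This is impossible, since $2c(\eps+\omega_1)=1+\eps-4\eps^2>1$.
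\end{proof}

\subsection{Existence on $M$ but not on $H/K$}
The same limiting procedure shows that Theorem \ref{thm1} is not a formal consequence of non-existence on $H/K$.

\begin{proposition}\label{conv}
Let $K=\SO(m)$ act on the space $\RR^p$ of traceless symmetric $m\times m$ matrices, and let $H=\SO(p+1)$. For $m$ large, $M$ admits a $G$-invariant Einstein metric, but $H/K$ admits no $H$-invariant one.
\end{proposition}

\begin{proof}
In this proof $n,a,\kappa$ refer to the isotropy irreducible space $\SO(p)/K$, and $\eps:=\frac1{p-1}$, $\omega:=\frac d{n+d}$. All of $\eps,\omega,a,\kappa$ tend to $0$ as $m\to\infty$. The summands $\mg_1:=\mathfrak{so}(p)\ominus\kg$, $\mg_2:=\RR^p$ and $\mg_3:=\kg$ are irreducible, inequivalent and of real type. So every invariant metric on $M$ is given by some $(A,A',t)$. We have $\eps(n+d)=\frac p2$ and
$$
[111]=(1-\eps)(1-2\kappa)n,\quad[113]=(1-\eps)(1-a)d,\quad[122]=\eps n,\quad[223]=\eps d.
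$$

On $H/K$, the metric $xQ|_{\mg_1}+Q|_{\mg_2}$ is Einstein if and only if
$$
(1-\eps)(1+2\kappa)x^{-1}+(1-\omega+\eps)x=2
$$
(cf.\ \cite[\S3]{WZ}). The product of the two coefficients is at least $1-\eps^2+(1-\eps)(1-2a)\omega$. This exceeds $1$ for $m$ large because $\omega\geq d\eps^2$, so there is no solution.

On $M$, take $\Lambda=1$ and restrict $F$ to the fixed set $u=v$, $u'=v'$ of $\sigma$. Divide its derivatives in $A$, $A'$ and $t$ by $n$, $p$ and $d$, respectively. By Lemma \ref{scal}, the resulting equations depend smoothly on $(\eps,\omega,a,\kappa)$. When these parameters vanish, the equations say that $A$ is critical for $s-\tau\delta-\log D$, that $A'$ is critical for $\Psi_{A^{-1},\delta}$ (see \eqref{Psi}), and that $tN-2\tau/t=1$. A solution is
$$
A=A'=\tfrac35\mat{2&1\\1&2},\qquad t=\tfrac56.
$$
In the coordinates $\log(u\pm w)$ and $\log(u'\pm w')$, the two Hessians there are $\frac15\mat{4&1\\1&4}$ and $\frac1{10}\mat{-1&1\\1&-9}$. The last equation has positive derivative in $t$. So the Jacobian is block triangular and invertible, and the implicit function theorem gives an Einstein metric for $m$ large.
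\end{proof}

\section{Classification}\label{class-sec}

Throughout this section we assume (a), (b) and $\kappa<\frac12$, and we set $k:=2\kappa$ and $\mu:=1-k$.

\subsection{The Einstein equations}
Consider the metrics $(A,t)$ attached to $\hg=\qg\oplus\kg$. By \cite[7.38]{Be}, their Ricci tensors are built from $Q$ and the forms $\sum Q([X,e],e')Q([Y,e],e')$, where each of $e,e'$ runs over an orthonormal basis of $\qg$ or of $\kg$. By (a) and (b), each of these forms is a multiple of $Q$ on $\qg$ and on $\kg$. Each vanishes on $\qg\times\kg$, since $\B_\hg(\qg,\kg)=0$. So the Ricci tensor is tangent to the family, and the Einstein metrics in it are the critical points of $F$.

Since $[\qg\qg\qg]=\mu n$ and $[\qg\qg\kg]=\kappa n=(1-a)d$, Lemma \ref{scal} gives
\begin{equation}\label{F4}
\frac Fn=(1+k)s-\tau(\mu s-2\lambda w)-\frac k2\Big(tN+\frac{2\tau}t\Big)-\Lambda\log D+\frac dn\Big(\frac at+\Lambda\log t\Big),
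\end{equation}
with $\lambda=\mu$. We keep $\lambda$ as a separate letter for use in \S\ref{cx}. We normalize $t=1$ and treat $\Lambda$ as an unknown. The equation $\partial_tF=0$ is
\begin{equation}\label{T}
\Lambda=a+(1-a)(N-2\tau).
\end{equation}

If $u=v$, set $r:=w/u$. Differentiating along the scaling of $A$ and along $\partial_w$, we find that the other equations are
\begin{equation}\label{sym}
\Lambda=(1+k)u-\tau(\mu u-\lambda w)-kD,\qquad w\Big(\frac ku+2r^2-3\lambda r+1-3k\Big)=0.
\end{equation}
If $u\neq v$, then $(s,w,D)$ are local coordinates, subject to $s>0$ and $s^2>4D+4w^2$. For $w\neq0$ the other equations are
\begin{equation}\label{asym}
ks=1+k-\mu\tau,\qquad 2kD=\mu s-3\lambda w+k,\qquad\Lambda=\lambda w\tau+k(2w^2+D).
\end{equation}

\subsection{Metrics invariant under $\sigma$}

\begin{proposition}\label{quartic}
The polynomial $f$ has a root in $I:=(\frac12-3\kappa,1)$, and $g_r$ is Einstein for each root $r\in I$. Up to scaling, every Einstein metric with $u=v$ and $w\neq0$ is one of the $g_r$.
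\end{proposition}

\begin{proof}
For $\lambda=\mu$, the second factor of the second equation in \eqref{sym} vanishes exactly when $u=\frac k{(1-r)\ell}$. This defines a positive definite $A$ exactly when $r\in I$, and the metric is then a multiple of $g_r$. We have $D=u^2(1-r^2)$, $N=2D$ and $\tau=\frac{r^2}{1-r^2}$. Subtracting the value of $\Lambda$ in \eqref{sym} from that in \eqref{T} and multiplying by $(1-r^2)\ell^2$ gives $f(r)$. Finally, $f>0$ where $\ell=0$, and $f(1)=(2-2a+k)\big(4k^2-(1+3k)^2\big)<0$.
\end{proof}

For $\kappa=\frac12$, an Einstein metric with $x_1=x_2$ is provided by \cite[Theorems 1.2 and 1.3]{LW1}. The proof of Theorem \ref{thm2} is therefore complete. From now on, $H/K$ is as in Theorem \ref{thm3}.

\begin{lemma}\label{roots}
The polynomial $f$ has three roots in $I$ for $\SO(7)/G_2$, and exactly one otherwise. None of them is zero.
\end{lemma}

\begin{proof}
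Assume first that $a<\kappa\leq\frac13$. A direct computation gives
\begin{align*}
\Big(\frac f\ell\Big)'&=(2-k^2)(a-\kappa)-\frac{9(2-2a+k)k^2\mu^2}{2\ell^2}+2r\big(k\mu-(2-a)(r+\ell)\big)\\
&<-\frac{9k^2\mu^2}{\ell^2}+2r\big(k\mu-(2-a)(r+\ell)\big).
\end{align*}
We check that the last expression is negative on $I$.
\begin{itemize}
\item If $r\leq0$, then $0<\ell\leq3k-1\leq\min\{3\mu,\frac{3k}2\}$, so the first term is at most $-k^2$. Since $r+\ell=3k-1+3r$, the second is at most $\frac13(3k-1)^2\leq\frac34k^2$.
\item If $r>0$, the second term is negative unless $r+\ell<k\mu$. In that case the first term is less than $-9$ and the second is less than $1$.
\end{itemize}
So the root is unique. It is nonzero because $f(0)=k(1-2k^2)+a(7k^2-6k+1)$ is affine in $a$, positive at $a=0$, and equal to $\frac32k\mu^2$ at $a=\kappa$.

For the three exceptions in (W1), $f$ is proportional to
$$
\begin{array}{lll}
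\Spe(2)/\SU(2):&67+416r+1677r^2+3940r^3+2900r^4,&I=(-\frac7{10},1),\\[2pt]
G_2/\SU(3):&17+76r+29r^2-492r^3-540r^4,&I=(-\frac12,1),\\[2pt]
\SO(7)/G_2:&(1+2r)(4+6r-25r^2-30r^3),&I=(-\frac7{10},1).
\end{array}
$$
The derivative of the first polynomial has only one real zero. As $f$ has opposite signs at the ends of $I$, it has exactly one root there. The second polynomial has one positive root by Descartes' rule. At $r=-x$, $0\leq x\leq\frac12$, it is at least $(16+222x^3)+(1+29x^2)-76x>0$, by the AM--GM inequality. The cubic factor of the third has one root in each of $(-\infty,-\frac7{10})$, $(-\frac25,0)$ and $(\frac25,\frac12)$.
\end{proof}

\subsection{Metrics not invariant under $\sigma$}

\begin{lemma}\label{asy}
Up to scaling and $\sigma$, the only Einstein metrics with $u\neq v$ and $w\neq0$ are $(1,2+2\kappa,2,-1)$ and, for $\SO(7)/G_2$, the metric $(1,\frac{13}{10},2,\frac12)$.
\end{lemma}

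\begin{proof}
Set $z:=D/w$, so that $w=z\tau$ and $D=z^2\tau$. The first two equations in \eqref{asym} are equivalent to $\tau=1/\Pi$ and $s=\Sigma/\Pi$, where
$$
\Pi:=(kz+\mu)(2kz+\mu),\qquad\Sigma:=2k(1+k)z^2+3(1-k^2)z-k\mu.
$$
With $\Lambda$ given by the third equation, expanding both sides verifies the identities
\begin{align*}
\Pi^2(N-1-2\tau)&=(z-1)(2kz+\mu)\,q_1,&q_1&:=4k^2z^2+(3-2k)\big((1+3k)z+\mu\big),\\
\Pi^2(\Lambda-1)&=(z-1)(2kz+\mu)\,q_2,&q_2&:=k^2(1-2k)z^2+k(1-5k+3k^2)z+\mu^3.
\end{align*}
So \eqref{T} holds if and only if $z=1$ or $q:=(1-a)q_1-q_2$ vanishes at $z$. The value $z=1$ gives $w=D=\frac1{1+k}$ and $s=1+2w$, which is the product metric.

By (W1), $1-a\geq\mu^2$. The coefficients of $q$ are then at least $k^2(3-6k+4k^2)$, $\mu^2(3-k)$ and $2\mu^4$, which are all positive. So there is no other solution with $w>0$.

Now let $w<0$, and assume first that $a<\kappa\leq\frac13$. Then $k\leq\frac23\leq1-a$ and $\mu\geq\frac k2$. The second equation in \eqref{asym} and $s>2\sqrt D$ give $2D>\sqrt D+1$, so $D>1$. By \eqref{T} and the third equation,
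$$
2(1-a)(D-\tau)<\Lambda<kD(1+2\tau).
$$
If $\tau\leq\frac14$, this yields $D(1-2\tau)<2\tau$, which is absurd. Hence $\tau>\frac14$ and $|w|>\frac12$. Therefore
$$
ks^2>4kD+4kw^2=2\mu s+2k+6\mu|w|+4kw^2>2\mu s+3.
$$
But $ks\leq1+k$, so $3<s(ks-2\mu)\leq\frac{(1+k)(3k-1)}k\leq\frac52$, a contradiction.

For $\Spe(2)/\SU(2)$, $G_2/\SU(3)$ and $\SO(7)/G_2$, the polynomial $q$ is proportional to
$$
208z^2+398z+19,\qquad64z^2+207z+11,\qquad(z+2)(112z+3),
$$
respectively. Each has one root in $(-\frac14,0)$. There $\Sigma<0$, so $s$ and $\tau$ cannot both be positive. The other root lies in $(-1.9,-1.8)$ for the first space, lies in $(-3.2,-3)$ for the second, and equals $-2$ for the third. Now $\Pi^2(u-v)^2=\Sigma^2-4z^2(\Pi+1)$ is a positive multiple of
$$
(8z+1)(248z^3+305z^2-344z+16)\ \text{ if }k=\tfrac45,\qquad(4z+1)(28z^3+89z^2-76z+4)\ \text{ if }k=\tfrac23.
$$
These expressions are negative on the two intervals above, which rules out the first two spaces. For $\SO(7)/G_2$, the root $z=-2$ gives $A=\frac1{21}\mat{26&-10\\-10&20}$ up to $\sigma$. This is the stated metric.
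\end{proof}

\subsection{Isotropy representations of complex type}\label{cx}
The Casimir operator of $\kg$ acts by $a$ on $\kg$ and by $\kappa\neq a$ on $\qg$, so $\qg\not\simeq\kg$. If $\End_K(\qg)=\RR$, the metrics $(A,t)$ are therefore all the invariant metrics. Otherwise $\End_K(\qg)=\RR\oplus\RR J$ for an orthogonal complex structure $J$. The off-diagonal block of the inverse metric is then an arbitrary $W=we^{\theta J}$.

\begin{lemma}\label{complex}
Every invariant Einstein metric is the image, under an automorphism of $G$ preserving $\Delta K$, of one for which $W$ is a real scalar.
\end{lemma}

\begin{proof}
Let $\{e_i\}$ be an orthonormal basis of $\qg$. We first claim that
$$
T:=\sum_{i,j}Q([Je_i,Je_j],[e_i,e_j])=0.
$$
The vector $\sum[e_i,Je_i]$ is fixed by $K$, so it is zero. The Jacobi identity then gives $T+\sum Q([Je_j,e_i],[Je_i,e_j])=0$. Replacing $e_i$ by $Je_i$ shows that the last sum also equals $T$, which proves the claim.

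The $\kg$-components of the brackets contribute $\kappa n$ to $T$. Hence the $3$-form $\phi:=Q([\cdot,\cdot],\cdot)|_\qg$, for which $|\phi|^2=\mu n$, satisfies
\begin{equation}\label{JJ}
\langle\phi(J\cdot,J\cdot,\cdot),\phi\rangle=-\kappa n.
\end{equation}
We now repeat the computation of Lemma \ref{scal}. As $W$ commutes with $\operatorname{ad}\kg$ and $W^tW=w^2$, the only term which changes is $\mu nw^3$. It becomes $\langle\phi(W\cdot,W\cdot,W\cdot),\phi\rangle$. By \eqref{JJ}, formula \eqref{F4} holds with
$$
\lambda=\mu\cos^3\theta-3\kappa\cos\theta\sin^2\theta,\qquad\text{and}\qquad\frac{d\lambda}{d\theta}=-3\sin\theta\,(\cos^2\theta-\kappa\sin^2\theta).
$$
So an Einstein metric with $W$ not real has $\cos^2\theta=\frac\kappa{1+\kappa}$ and $\lambda^2=\frac{4\kappa^3}{1+\kappa}$. By (W2), there are two cases.

If $\kappa=\frac13$, then $\theta\in\frac\pi3\mathbb Z$. Moreover $\mu=\kappa$, so \eqref{JJ} is an equality in the Cauchy--Schwarz inequality and $\phi(J\cdot,J\cdot,\cdot)=-\phi$. Thus $\varphi:=\mathrm{id}_\kg\oplus e^{2\pi J/3}$ is an automorphism of $\hg$, and a power of $(\mathrm{id},\varphi)$ makes $W$ real.

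If $\kappa\leq\frac2{13}$, then $9\lambda^2<8k^2<8(1-3k)$. In particular $2r^2-3\lambda r+1-3k>0$, so \eqref{sym} has no solution with $w\neq0$. A solution of \eqref{asym} would satisfy
$$
\tfrac k2s^2>2kD+2kw^2=\mu s+(2kw^2-3\lambda w+k)>\mu s.
$$
Then $2\mu<ks\leq1+k$, that is, $k>\frac13$. This contradicts $k\leq\frac4{13}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{complex}, it suffices to consider the metrics $(A,t)$. Those with $w=0$ are classified in \cite[Theorem 1.2]{LW1}. We have
$$
(2\kappa+1)^2-8a(1-a+\kappa)=(2\kappa+1-4a)^2+8a(\kappa-a).
$$
By (W1), this is negative for $G_2/\SU(3)$ and $\SO(7)/G_2$, and positive for all the other spaces. The metrics with $w\neq0$ are given by Proposition \ref{quartic} and Lemmas \ref{roots} and \ref{asy}. Finally, automorphisms preserve $t$, $|w|$ and the unordered pair $\{u,v\}$. Even up to scaling, these quantities distinguish the listed metrics.
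\end{proof}

\begin{remark}
For $\SO(7)/G_2$, the manifold $M$ is $\Spin(8)$, on which two non-conjugate copies of $\Spin(7)$ act from the left and from the right. Two of the five metrics are classical. The metric $g_{-1/2}$ is the bi-invariant one, and the metric in (iv) is the naturally reductive Einstein metric associated with $\Spin(7)\subset\Spin(8)$ (see \cite{DZ}). Their known Einstein constants agree with the values $\Lambda=\frac65$ and $\Lambda=\frac{54}{49}$ given by \eqref{T}.
\end{remark}

\end{document}
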